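\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\hgt}{ht}

\title{Permutational sums over Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For elements $a_1,\dots,a_n$ of an Abelian group, we prove a Kneser-type theorem for the set of sums $1a_{\pi(1)}+\cdots+na_{\pi(n)}$, $\pi\in S_n$. If $n$ is large and this set is aperiodic, we find its least possible size for every pattern of multiplicities other than $(n-2,1,1)$, and describe the cases of equality. For large $n$, this extends theorems of Nagy and of Grynkiewicz, Philipp and Ponomarenko, and replaces their linear bound by the optimal one, which can be cubic.
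\end{abstract}

\maketitle

\section{Introduction}

Let $M=\{a_1,\dots,a_n\}$ be a multiset in an Abelian group $G$, and let
$$\Sigma(M)=\Big\{\sum_{i=1}^n ia_{\pi(i)}:\pi\in S_n\Big\}$$
be the set of its \emph{permutational sums}. We call $M$ \emph{exceptional} if $M=\{a,\dots,a,a+b,a-b\}$ with $b\ne0$. Building on the prime case \cite{GHNP}, Nagy proved the following.

\begin{theorem}\cite{Nagy}\label{nagy}
Let $M$ be a multiset of $m$ elements of $\Z_m$. Then $0\in\Sigma(M)$, except in two cases:
\begin{itemize}
\item[(i)] $M$ is exceptional with $(b,m)=1$, and $m$ is odd or $a$ is even;
\item[(ii)] $m$ is even, and all terms have the same odd residue modulo the largest power of $2$ dividing $m$.
\end{itemize}
\end{theorem}

Grynkiewicz, Philipp and Ponomarenko treated arbitrary groups and arbitrary values of the sum. Theirs is the closest earlier result to ours.

\begin{theorem}\cite{GPP}\label{gpp}
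Let $G$ be finite, and let $M$ have $n$ terms, not all in a coset of a proper subgroup. Then $|\Sigma(M)|\ge\min\{|G|-1,n\}$. If $n\ge|G|$, then $\Sigma(M)=G$, unless $n=|G|$ and $M$ is either exceptional or the whole Klein group.
\end{theorem}

The bound $n$ is attained by nearly constant multisets, and it only yields a zero sum when $n$ is as large as $|G|$. We ask for the exact bound when the multiplicities are given. The integers suggest an answer. For a multiset $b=\{b_1,\dots,b_n\}$ in $\Z$, the largest and the smallest permutational sum differ by
$$R(b)=\sum_{i<j}|b_i-b_j|.$$

\begin{defn}
$E(M)$ is the minimum of $R(b)$ over all \emph{labellings} of $M$, that is, over all integers $b_1,\dots,b_n$ such that $b_i=b_j$ if and only if $a_i=a_j$.
\end{defn}

Thus $E(M)$ depends only on the multiplicities $m_1\ge m_2\ge\cdots$. Although we shall not need it, the minimum is attained by giving the labels $0,1,-1,2,-2,\dots$ to the elements in this order \cite[Theorem 371]{HLP}. Its order of magnitude is $n\sum_i(i-1)m_i$. It equals $m_1m_2$ if there are two different elements, and $\binom{n+1}{3}$ if there are $n$.

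A set $S\subseteq G$ is \emph{periodic} if its stabilizer $\{x:S+x=S\}$ is nontrivial. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $M$ be a multiset of $n\ge n_0$ elements of an Abelian group $G$, whose multiplicities are not $(n-2,1,1)$. If $\Sigma(M)$ is aperiodic, then
$$|\Sigma(M)|\ge E(M)+1.$$
If equality holds, then $M=\{a+b_1g,\dots,a+b_ng\}$ for some $a,g\in G$ and some labelling with $R(b)=E(M)$, and $\Sigma(M)$ is an arithmetic progression.
\end{theorem}

The bound is attained for each of these patterns of multiplicities, by an optimal labelling in $\Z$. The omitted pattern is easy to settle from \cite{GPP}.

\begin{prop}\label{two}
Let $M$ have multiplicities $(n-2,1,1)$, $n\ge4$, and let $\Sigma(M)$ be aperiodic. Then $|\Sigma(M)|\ge n-1$ if $M$ is exceptional, and $|\Sigma(M)|\ge2n-3$ otherwise.
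\end{prop}

As in Kneser's theorem, aperiodicity is only a normalization. If $H$ is the stabilizer of $\Sigma(M)$ and $\overline M$ is the image of $M$ in $G/H$, then $\Sigma(\overline M)$ is aperiodic and $|\Sigma(M)|=|H|\,|\Sigma(\overline M)|$. This gives a covering criterion, which reaches groups of order up to $\binom{n+1}3+1$.

\begin{cor}
Let $G$ be finite and $n\ge n_0$. Suppose that for every proper subgroup $H$, the multiplicities of $\overline M$ are not $(n-2,1,1)$ and $|G/H|\le E(\overline M)+1$. Then $\Sigma(M)=G$. In particular, $M$ has a zero permutational sum.
\end{cor}

Here are two more explicit consequences.

\begin{cor}\label{cor}
Let $|G|=m$, and let $M$ have $n\ge n_0$ terms, not all in a coset of a proper subgroup.
\begin{itemize}
\item[(i)] If $m\le2n-3$, then $\Sigma(M)=G$, unless $M=\{a,\dots,a,a+b\}$ and $m>n$, or $M$ is exceptional and $m\ge n$.
\item[(ii)] If the terms are distinct and $m<n(n-2)$, then $\Sigma(M)=G$.
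\end{itemize}
\end{cor}

Both ranges are sharp. For (i), take $\{0,\dots,0,1,1\}$ in $\Z_{2n-2}$. For (ii), take $1$, $-1$ and the multiples of $n$ in $\Z_{n(n-2)}$; no permutational sum is divisible by $n$.

Part (i) contains Theorem \ref{nagy} for $m\ge n_0$. Indeed, let $a+H$ be the smallest coset containing $M$. Applying (i) inside $H$ gives $\Sigma(M)=\binom{m+1}2a+H$, unless $M$ is exceptional with $(b,m)=1$. This coset misses $0$ exactly in case (ii) of that theorem, while the exceptional multiset misses only $\binom{m+1}2a$.

Our $n_0$ is very large, and we claim nothing new below it. Some threshold is necessary in Theorem \ref{main}: for a basis of $\Z_2^7$, the set $\Sigma(M)$ is aperiodic and has $35$ elements, whereas $E(M)=56$.

Related questions, with arbitrary distinct weights in place of $1,\dots,n$, have been studied over fields. The polynomial method gives bounds that are at most quadratic in $n$, see Sun and Zhao \cite{SZ}. For distinct terms, a lower bound $cn^3$ was proved by Pohoata \cite{Poh} over the reals and by Carpenter, Defant and Kravitz \cite{CDK} in characteristic $0$. For ordinary subset sums, a bound in terms of the stabilizer is due to DeVos, Goddyn, Mohar and \v S\'amal \cite{DGMS}.

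Several ideas in the proof come from elsewhere. Transposing two terms at a prescribed distance is Nagy's braid trick, and disjoint transpositions are used to produce subset sums in \cite{CDK,Poh}. We make these subset sums grow by the method of Erd\H os and Heilbronn \cite{EH} and Olson \cite{Ol}, combined with an exchange argument of Eisenbrand and Shmonin \cite{ES}. Deleting terms until the remainder is stable is a device familiar from work on subset sums, for example \cite{CFP}. The only deep result that we use is a theorem of Tao and Vu \cite{TV}.

Section 2 contains the basic tools and an outline of the proof. In Section 3 we show how to cover cosets and progressions by permutational sums. Section 4 deals with nearly constant multisets, and Section 5 with all the others and with Corollary \ref{cor}.

\section{Preliminaries}

The \emph{terms} of a multiset are counted with multiplicity. An \emph{arrangement} puts them on the positions $1,\dots,n$, and its \emph{sum} is the corresponding permutational sum. Translating $M$ only translates $\Sigma(M)$. We write $r(M)=n-m_1$ and $D(M)=\{x-y:x,y\in M\}$. The $L$-fold sumset of a set $D$ is $LD$, and $\langle D\rangle$ is the subgroup generated by $D$. Intervals consist of integers and logarithms are to base $2$. We assume that $n$ is large; all $O(\cdot)$ and $o(\cdot)$ estimates are uniform in $G$ and $M$.

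Transposing $x$ at position $p$ with $y$ at position $p+d$ adds $d(x-y)$ to the sum. Consequently, if integers $b$ are put on a fixed set of positions, the sum is least for the (weakly) decreasing order and greatest for the increasing one. We can pass from the first to the second by exchanging neighbours, each pair once. So the two sums differ by at least $R(b)$, with equality if the positions are consecutive. We also note that
\begin{equation}\label{median}
\frac n2\sum_i|b_i-b^*|\le R(b)\le n\sum_i|b_i|,
\end{equation}
where $b^*$ is a median of $b$.

\begin{lemma}\label{E}
Let $M$ have $n$ terms and $s\ge2$ different elements. Put $r=r(M)$ and $w=\sqrt{E(M)/n}$.
\begin{itemize}
\item[(i)] We have $r/2\le w^2\le r^2$, $s\le3w$ and $w^2\le ns$.
\item[(ii)] If $B$ arises from $M$ by deleting $k$ terms, then $(1-3k/w)E(M)\le E(B)\le E(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Every term differs from at least $r$ others, so $E(M)\ge nr/2$. Labelling a most frequent element by $0$ and the others from $[1,r]$ gives $E(M)\le nr^2$. By \eqref{median}, $E(M)\ge\frac n2\lfloor s^2/4\rfloor\ge ns^2/9$. An optimal labelling uses consecutive integers, since closing a gap decreases $R$. This gives $E(M)\le n^2s$. It also shows that putting back one deleted term increases $E$ by at most $ns\le3nw$. The last inequality of (ii) follows by restricting a labelling.
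\end{proof}

\begin{defn}
Given a finite subgroup $K\le G$ and $g\in G$, put $\Gamma=\Z\times K$, define $\varphi:\Gamma\to G$ by $\varphi(j,\kappa)=jg+\kappa$, and let $H=\varphi(\Gamma)$. The \emph{height} of $(j,\kappa)$ is $j$, and $\hgt A$ is the multiset of heights of a multiset $A$. A \emph{level} is a set $\{j\}\times K$, and a \emph{slab of length} $\lambda$ is a set $[j,j+\lambda]\times K$. A multiset $A$ in $\Gamma$ is \emph{full} if $\Sigma(A)$ is a slab. A \emph{lift} of a multiset in $H$ is obtained by choosing one preimage for each of its different elements.
\end{defn}

We shall use three simple facts. First, $\varphi$ is either injective on a slab or maps it onto $H$, and which one happens depends only on the length. Second, an infinite subgroup of $\Gamma$ has the form $\langle g'\rangle\oplus K'$ with $K'\le K$. We may take it as a new $\Gamma$, and this divides all heights by a positive integer. Third, there are at most $2\log|K|$ nonzero elements of $K$ whose subset sums cover $K$: use binary expansions in the cyclic factors.

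\begin{lemma}\label{levels}
Let $A$ be a multiset in $\Gamma$ with at most $k$ different elements on each level. Suppose that a level with more than $0.7|A|$ terms, if there is one, contains only equal terms. Then $E(A)\le\frac32kE(\hgt A)$.
\end{lemma}

\begin{proof}
Let $\theta$ be an optimal labelling of the heights. On each level choose a uniformly random injection $\iota$ of the different elements into $[0,k-1]$. Then $k\theta+\iota$ is a labelling of $A$. The order of two labels from different levels does not depend on $\iota$, so such pairs contribute $kE(\hgt A)$ in expectation. A level with $\mu_j$ terms has at most $\frac12\mu_j^2(1-1/k)$ pairs of unequal terms, each at expected distance $(k+1)/3$. Hence it contributes at most $k\mu_j^2/6$, and nothing if its terms are equal.

If all $\mu_j\le0.7|A|$, then $\sum\mu_j^2\le0.58|A|^2$, while $E(\hgt A)\ge\frac12(|A|^2-\sum\mu_j^2)\ge0.21|A|^2$. If one level has $\mu>0.7|A|$ terms, then the levels contribute at most $k(|A|-\mu)^2/6$, while $E(\hgt A)\ge\mu(|A|-\mu)$. In both cases the levels contribute at most $\frac12kE(\hgt A)$.
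\end{proof}

The next statement is contained in the case $d=2$ of \cite[Theorem 1.21]{TV}.

\begin{theorem}\cite{TV}\label{tv}
There is a positive integer $C_0$ such that the following holds. If $D\subseteq G$ is finite and nonempty and $l^2|D|\ge C_0|lD|$, then there are a finite subgroup $K$, elements $g,x,x'$ and an integer $N\ge0$ such that $Q=K+[-N,N]g$ has $(2N+1)|K|$ elements and $x+Q\subseteq lD\subseteq x'+C_0Q$.
\end{theorem}

\begin{lemma}\label{structure}
Let $0\in D=-D$. Suppose that $L^2/|LD|$ is sufficiently large and $LD\ne\langle D\rangle$. Then $D\subseteq K+[-\ell,\ell]g$ for a finite subgroup $K$, an element $g$ and an integer $\ell\ge1$ with $\ell|K|=O(|LD|/L)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{tv} with $l=\lfloor L/(4C_0)\rfloor$. Taking differences gives $2Q\subseteq2lD$ and $lD\subseteq2C_0Q$. The order $q$ of $g$ modulo $K$ exceeds $8C_0N$, since otherwise $\langle D\rangle\subseteq K+\langle g\rangle=4C_0Q\subseteq LD$.

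Let $y\in D$, say $y\in jg+K$ with $|j|\le2C_0N$. For each $i\le l$, the number $ij$ is congruent modulo $q$ to a number of absolute value at most $2C_0N$. As $q>6C_0N$, induction on $i$ shows that $|ij|\le2C_0N$. So we may take $\ell=\lfloor2C_0N/l\rfloor$, and $\ell|K|\le C_0|Q|/l\le C_0|LD|/l$. Finally, $\ell=0$ would give $\langle D\rangle\subseteq K\subseteq LD$.
\end{proof}

\begin{lemma}\label{sparse}
Let $D$ be a finite set containing $0$. Let $Y$ be the set of sums $c_1\delta_1+\dots+c_t\delta_t$ with $\delta_i\in D$ and integers $c_i\ge0$, $\sum c_i\le L$. Then $Y=LD$ or $|Y|\ge2^t$.
\end{lemma}

\begin{proof}
Suppose that $y\in LD\setminus Y$. Write $y=\sum_{\delta\in D}c_\delta\delta$ with $c_\delta\ge0$, where $\sum c_\delta$ is least possible and, subject to this, $c$ is lexicographically least. The support of $c$ has more than $t$ elements. If two of its subsets had the same sum, then replacing either one by the other would give two representations $c\pm e$ with $e\ne0$, one of which precedes $c$. Hence any $t$ elements of the support have $2^t$ different subset sums, and these lie in $Y$.
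\end{proof}

We can now describe the strategy. Theorem \ref{main} is trivial for constant $M$. For the other multisets we prove the following.

\begin{prop}\label{lift}
Let $M$ be a nonconstant multiset satisfying the hypotheses of Theorem \ref{main}, with $|\Sigma(M)|\le E(M)+1$. Then a translate of $M$ has a full lift, for suitable $K$ and $g$.
\end{prop}

This implies the theorem. Indeed, if $b$ is the multiset of heights of the lift, then $\Sigma(M)$ is a translate of the image of a slab of length $R(b)$. By aperiodicity, $K=\{0\}$ and $\varphi$ is injective on this slab. So $b$ is a labelling and $|\Sigma(M)|=R(b)+1\ge E(M)+1$, which gives both the bound and the case of equality.

To prove Proposition \ref{lift} for a multiset that is not nearly constant, we first lift almost all terms using Lemma \ref{structure}. A few terms are then set aside to make small corrections to the sum, while the others are slowly reordered. This produces a slab that is too large to have two disjoint translates in $\Sigma(M)$, which allows us to lift the remaining terms. Finally, the heights turn out to be close enough to an optimal labelling for the lift to be full.

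\section{Covering cosets and slabs}

Let $B$ be a submultiset of $M$, and put $N=\lfloor n/10\rfloor$. A \emph{cube} of $B$ is a set
$$X=\sum_i\{0,d_i(x_i-y_i)\},$$
where the $(x_i,y_i)$ are disjoint pairs of terms of $B$ and $d_i\in[1,N]$. If at most $0.36n$ positions are occupied, then there are two free positions at any given distance $d\le N$. Therefore, if $|B|\ge2n/3$ and $X$ uses at most $n/50$ terms, then \emph{for every placement of $M\setminus B$, the sums of its completions contain a translate of $X$}.

Put $k(L)=\lceil C(L/n+\log n)\log n\rceil$, where $C$ is a large absolute constant.

\begin{lemma}\label{growth}
Let $1\le Z\le n^4$. Suppose that $|LD(B')|\ge Z$ whenever $B'$ arises from $B$ by deleting at most $k(L)$ terms. Then $B$ has a cube with more than $2Z/3$ elements that uses at most $k(L)$ terms.
\end{lemma}

\begin{proof}
Start with $X=\{0\}$ and add one pair at a time. Suppose that $|X|\le2Z/3$, and let $B'$ consist of the unused terms. Apply Lemma \ref{sparse} to $D(B')$ with $t=\lceil4\log n\rceil$; it gives $|Y|\ge Z$.

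The function $f(y)=|(X+y)\setminus X|$ is subadditive. Since $\sum_y|(X+y)\cap X|=|X|^2$, some $y\in Y$ has $f(y)\ge|X|/3$. This $y$ is a sum of at most $L/N+t$ elements $d\delta$ with $d\in[1,N]$ and $\delta\in D(B')$. For one of them,
$$|X+\{0,d\delta\}|\ge\Big(1+\frac1{3(L/N+t)}\Big)|X|.$$
So the process ends after $O((L/N+t)\log n)$ steps.
\end{proof}

\begin{lemma}\label{periodic}
Let $B$ be a submultiset of $M$, and put $J=\langle D(B)\rangle$.
\begin{itemize}
\item[(i)] Suppose that $|B|\ge2n/3$, $|J|\le n^4$ and $k(L)\le n/100$. If $|LD(B')|\ge\frac34|J|$ whenever $B'$ arises from $B$ by deleting at most $2k(L)$ terms, then $\Sigma(M)+J=\Sigma(M)$.
\item[(ii)] If $\Sigma(M)$ is aperiodic, $|B|\ge0.69n$ and $|J|\le n\log^6n$, then all but $O(\log^8n)$ terms of $B$ are equal.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Lemma \ref{growth}, applied twice, gives two cubes on disjoint sets of terms, each with more than $|J|/2$ elements. Their sum is a cube equal to $J$. Take any arrangement and rearrange only the terms of $B$. The resulting sums lie in one coset of $J$ and contain a translate of the cube, so they fill that coset.

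(ii) Put $L=\lfloor n\log^6n\rfloor$, so that $k(L)=O(\log^7n)$. As long as deleting at most $2k(L)$ terms makes $\langle D(B)\rangle$ smaller, delete them. This stops after $O(\log n)$ rounds. Now (i) applies, because $L\ge|J|$. Hence the final subgroup is trivial.
\end{proof}

\begin{lemma}\label{full}
Let $A$ be a multiset of $n$ terms in $\Gamma$. Put $b=\hgt A$ and $v=\sqrt{E(b)/n}$, and suppose that $v\ge\log^2n$ and $R(b)\le1.6E(b)$. Suppose also that $A$ contains $O(\log n)$ disjoint pairs, each within a level, such that the subset sums of their differences cover $\{0\}\times K$. Then $A$ is full.
\end{lemma}

\begin{proof}
Call the given pairs \emph{flat}. A \emph{unit pair} consists of two terms whose heights differ by $1$. We may assume that $0$ is a median of $b$. The \emph{core} consists of the terms with $|b_i|\le1000v$. By \eqref{median}, $\sum|b_i|\le3.2v^2$, so fewer than $v/300$ terms lie outside the core.

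Take a maximal family of disjoint unit pairs avoiding the flat pairs, and let $t_0$ be its size. The heights $b'$ of the terms in none of these pairs never differ by $1$. Labelling their values by consecutive integers shows that $R(b')\ge2E(b')$. By Lemma \ref{E} (ii),
$$1.6\ge2\big(1-6t_0/v-o(1)\big),$$
so $t_0\ge v/31$. We can therefore keep $t=\lfloor v/100\rfloor$ unit pairs that lie in the core and whose lower heights have the same parity. The others are dissolved.

The height of an arrangement is the height of its sum. Call an arrangement of height $\eta$ \emph{$\lambda$-flexible} if $\Sigma(A)\supseteq[\eta,\eta+\lambda]\times K$. Starting from a decreasing arrangement, we build a chain in which each member is $\lambda$-flexible for some $\lambda\ge0$, and the next member is at most $\lambda+1$ higher. Then $\Sigma(A)$ contains all levels from the lowest possible one up to the height of the last member. The two terms of a flat pair will always be adjacent, so every member is $0$-flexible. The chain has three parts.

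By the parity condition, we can choose the initial decreasing arrangement so that, for each $j$, the terms of the unit pairs with heights $j+1,j$ fill a segment. Exchanging neighbours inside these segments changes the height by at most $1$. In this way we reach an arrangement in which the two terms of each unit pair are adjacent, the higher one first.

Next put $k=\lceil v^{2/3}\rceil$. By the pigeonhole principle, we can select $2k$ unit pairs whose heights lie in an interval of length $v/1000$. The other $t-2k$ unit pairs, like the flat pairs, will only move as rigid blocks from now on. Since any of them can be transposed, all further arrangements are $(t-2k)$-flexible. The terms standing between the selected ones differ from them in height by at most $v/1000+2$. Moving a selected term past such a term, or past a rigid pair of such terms, changes the height by less than $t-2k$. So we can gather the selected terms into two adjacent decreasing segments $Q_1,Q_2$, each containing the terms of $k$ unit pairs.

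Each $Q_i$ has $k$ even and $k$ odd heights, so $R(\hgt Q_i)\ge k^2$. It can be reversed by steps that raise the height by at most $v/1000$. Hence an arrangement is $k^2$-flexible whenever the rigid pairs and at least one of $Q_1,Q_2$ are intact.

Finally, regard the core as a sequence of blocks: the segment $Q_1Q_2$, the rigid pairs, and single terms. Reorder them by exchanging neighbouring blocks until the single terms are in increasing order. A block that has to cross $Q_1Q_2$ passes its terms one at a time, so one of $Q_1,Q_2$ is always intact. Each step changes the height by at most $4\cdot2000v\le k^2$, as required.

All but at most $v/30$ terms of $A$ are single terms of the core. By Lemma \ref{E} (ii), putting them in decreasing order on the same positions would lower the height by at least $0.9E(b)>R(b)/2$. Thus $\Sigma(A)$ contains the lower half of the possible levels. Reversing an arrangement replaces its sum $y$ by $(n+1)\sum_{x\in A}x-y$, which gives the upper half.
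\end{proof}

\section{Special cases of Theorem \ref{main}}

If $M$ has only two different elements, then a translate of it lifts to a multiset of zeros and ones in $\Z$. This lift is full, since exchanging neighbours changes the sum by at most $1$. So Proposition \ref{lift} holds when $r(M)\le2$. We next dispose of the omitted pattern.

\begin{proof}[Proof of Proposition \ref{two}]
We may assume that $M=\{0,\dots,0,b,c\}$ and $G=\langle b,c\rangle$. If $c=-b$, then $\Sigma(M)=\{jb:0<|j|<n\}$. Aperiodicity forces the order of $b$ to be at least $n$, and the claim follows.

Let $b+c\ne0$. By \cite[Lemma 3.1 (iii)]{GPP}, for distinct nonzero $b,c$ generating $G$, the sums $ib+jc$ with $i\ne j$ taken from $k$ consecutive integers have at least $\min\{|G|-1,2k-2\}$ values. This suffices if $|G|\ge2n-2$. Otherwise we argue as in \cite{GPP}. The intervals $[1,n-1]$ and $[2,n]$ give two sets that each miss at most one element of $G$, and that differ by the translation $b+c$. So $\Sigma(M)=G$, which is periodic.
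\end{proof}

\begin{lemma}\label{small}
Proposition \ref{lift} holds if $3\le r(M)\le2\log^{20}n$.
\end{lemma}

\begin{proof}
Translate so that $M=\{0,\dots,0,c_1,\dots,c_r\}$, where $r=r(M)$. Then $\Sigma(M)$ consists of the sums $\sum z_ic_i$ with distinct $z_i\in[1,n]$, and $V:=|\Sigma(M)|\le nr^2+1=n^{1+o(1)}$. Each $c_i$ has order greater than $n/r$. Otherwise every residue class modulo its order would contain a position not used by the other $c_j$, and $c_i$ would be a period.

We first remove the distinctness condition. Put $I=[n^{2/3},n-n^{2/3}]$. We claim that
\begin{equation}\label{box}
\sum_iz_ic_i\in\Sigma(M)\quad\text{for all }z\in I^r.
\end{equation}
Let $\rho=\lfloor\sqrt V\rfloor+1$ and $i<r$. Let $c_i$ run through the positions $[1,\rho]$ and $c_{i+1}$ through $[\rho+1,2\rho]$, with the other $c_j$ fixed at the end. Two of the sums coincide. This gives a relation $xc_i+yc_{i+1}=0$ with $|x|,|y|<\rho$, and both coefficients are nonzero because the orders are large. Let $e_i\in\Z^r$ be the vector of this relation.

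Consider $z'=z+\sum t_ie_i$. As $r\ge3$, for any $j\ne k$ the support of some $e_i$ contains exactly one of $j,k$. So $\prod_{j<k}(z'_j-z'_k)$ is a nonzero polynomial in $t$ of degree less than $r^2$, and it does not vanish at some $t\in[0,r^2]^{r-1}$. The corresponding $z'$ has distinct coordinates, and they lie in $[1,n]$ since $2r^2\rho=n^{1/2+o(1)}$. This proves \eqref{box}.

Put $D=\{0,\pm c_1,\dots,\pm c_r\}$ and $L=\lfloor n/3\rfloor$. By \eqref{box}, $\Sigma(M)$ contains a translate of $LD$. It is a proper subset of $\langle D\rangle$, so Lemma \ref{structure} applies. We get lifts $\tilde c_i$ with heights $b_i\in[-\ell,\ell]$, where $\ell|K|=n^{o(1)}$, and we lift $0$ to $0$. No $b_i$ is zero, since the order of $c_i$ exceeds $|K|$. Passing to a subgroup, we may assume that the $\tilde c_i$ generate $\Gamma$. Put $\beta=\sum|b_i|=n^{o(1)}$.

The group $\Gamma/\langle\tilde c_1\rangle$ has order at most $\ell|K|$. So every element with height in $[0,\ell]$ can be written as $\sum u_i\tilde c_i$ with $0\le u_i<\ell|K|$ for $i\ge2$, and comparing heights gives $|u_1|\le n^{o(1)}$. Let $z$ move by unit steps through $[2n^{2/3},n-2n^{2/3}]^r$, from the corner where $\sum z_ib_i$ is least to the opposite corner. Adding the vectors $u$ at each step, we see that
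\begin{equation}\label{boxslab}
\Big\{\sum_iz_i\tilde c_i:z\in I^r\Big\}\ \text{ contains a slab of length }n\beta-o(n).
\end{equation}
Since $\Sigma(M)$ is a proper subset of $H$, \eqref{box} shows that $\varphi$ is injective on this slab. Hence $V\ge n|K|\beta-o(n)$.

Let $\omega$ be the least sum of the absolute values of the labels, over the labellings of $M$ that send $0$ to $0$. Then $V\le n\omega+1$ by \eqref{median}, so $|K|\beta\le\omega$. On the other hand, label the different elements on each level $j\ne0$ by integers with the sign of $j$ and absolute values in $[|K|(|j|-1)+1,|K||j|]$, starting from the smallest. This shows that $\omega\le|K|\beta$, with strict inequality if $|K|>1$. Therefore $K=\{0\}$ and $\beta=\omega$. In particular some $b_i$ equals $\pm1$, for otherwise all nonzero labels could be moved one step towards $0$.

The lift $b$ now consists of integers. Any two of its nonzero terms satisfy a relation with nonzero coefficients of size at most $\ell$, so the proof of \eqref{box} applies to $b$ as well. By \eqref{boxslab} and $R(b)\le n\beta$, the set $\Sigma(b)$ contains every integer between its minimum and its maximum, except possibly $o(n)$ at either end. Starting from the decreasing or the increasing arrangement, move a term $\pm1$ across the zeros. This gives the $n-r$ integers next to the minimum or the maximum. Thus $b$ is full.
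\end{proof}

\section{The general case}

It remains to prove Proposition \ref{lift} when $r(M)>2\log^{20}n$. Write $E=E(M)=nw^2$ and $V=|\Sigma(M)|\le E+1$. By Lemma \ref{E},
$$\log^{10}n\le w\le r(M)<n,$$
and deleting $o(w)$ terms changes $E$ only by a factor $1-o(1)$.

\subsection{First step: lifting almost all terms}

Put $L=\lfloor nw/\log^5n\rfloor$, so that $k(L)=O(w/\log^4n)$. A cube using at most $k(L)$ terms has at most $V$ elements. By Lemma \ref{growth} with $Z=2V$, we can delete at most $k(L)$ terms from $M$ to obtain $B$ with $|LD(B)|<2V$. As long as deleting at most $2k(L)$ further terms reduces $|LD(B)|$ to less than three quarters of its value, delete them. This stops after $O(\log n)$ rounds.

We have deleted $o(w)$ terms, so $B$ is not constant. Lemma \ref{periodic} (i) now shows that $LD(B)\ne\langle D(B)\rangle$. Since $V=o(L^2)$, Lemma \ref{structure} applies. After a translation, $B$ has a lift with heights in $[-\ell,\ell]$, where
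\begin{equation}\label{ell}
\ell|K|=O(w\log^5n).
\end{equation}
From now on we identify $B$ with this lift.

The \emph{width} of $B$ is the largest difference of two of its heights. As long as the width is positive, and deleting at most $\log^3n$ terms either reduces it to less than half or makes $\langle D(B)\rangle\le\Gamma$ smaller, delete them. While the width is positive, this subgroup has index at most $2\ell|K|$. So there are $O(\log n)$ rounds. The width cannot become zero, since Lemma \ref{periodic} (ii) would then give $r(M)=o(w)$.

Translate so that a lowest term of $B$ is $0$, replace $\Gamma$ by $\langle D(B)\rangle$, and let $\ell\ge1$ be the width. Then \eqref{ell} still holds, and:
\begin{itemize}
\item[(a)] the heights of $B$ lie in $[0,\ell]$, and $|M\setminus B|=O(w/\log^3n)$;
\item[(b)] if $B'$ arises from $B$ by deleting at most $\log^3n$ terms, then $D(B')$ generates $\Gamma$ and the width of $B'$ is at least $\ell/2$.
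\end{itemize}

If a level contains at least $0.69n$ terms of $B$, then by Lemma \ref{periodic} (ii) we can make its terms equal by deleting $o(w)$ of them. Let $B^\circ$ be the result, and let $B^\circ=B$ if there is no such level. Lemma \ref{levels} applies to $B^\circ$, also after $o(w)$ further deletions. With $R_0=R(\hgt B)$, it gives
\begin{equation}\label{lower}
|K|R_0\ge|K|E(\hgt B^\circ)\ge(2/3-o(1))E.
\end{equation}
Put $e=n\ell\lceil\log^3n\rceil$. By \eqref{ell}, $e|K|=O(nw\log^8n)=o(E)$, and so $e=o(R_0)$.

\subsection{Second step: a long slab}

Fix any placement of $M\setminus B$, and let $P$ be the set of free positions. Let $\Sigma_P\subseteq\Gamma$ be the set of sums contributed by $B$ when it is placed on $P$. Denote the least and the greatest height in $\Sigma_P$ by $\eta^-(P)$ and $\eta^+(P)$. They differ by at least $R_0$.

\begin{lemma}\label{slab}
$\Sigma_P$ contains the slab $[\eta^-(P)+e,\eta^+(P)-e]\times K$.
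\end{lemma}

\begin{proof}
Put $\Lambda=\lfloor n\ell/100\rfloor$. Let $B'$ be as in (b), and let $y\in\Gamma$ have height in $[0,\Lambda]$. We first show that $O(\log n)$ terms of $B'$ can be placed so that a permutation of them adds exactly $y$ to the sum.

Write $D=D(B')$ and choose $\delta\in D$ with height at least $\ell/2$. By Lemma \ref{E}, the number $s$ of different elements of $B'$ satisfies $s\ge\max\{1,w^2/(2n)\}\ge w/\sqrt{2n}$. The group $\Gamma/\langle\delta\rangle$ has order at most $\ell|K|$. The image of $D$ generates it and has at least $s/3$ elements, since a coset of $\langle\delta\rangle$ has at most three elements with height in $[0,\ell]$. On a shortest path in the corresponding Cayley graph, the closed neighbourhoods of every third vertex are disjoint. So the diameter $\Delta$ of this graph satisfies
$$\Delta\le9\ell|K|/s=O(\sqrt n\log^5n).$$
Thus $y=y'+j\delta$ with $y'\in\Delta D$, and comparing heights gives $|j|\le n/50+2\Delta$. Hence $y\in\lfloor n/40\rfloor D$. This sumset has at most $n\ell|K|<n^3$ elements. By Lemma \ref{sparse} with $t=\lceil3\log n\rceil$, there are $O(\log n)$ different terms $x_i$ of $B'$ and nonzero integers $c_i$ such that
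$$y=\sum c_ix_i,\qquad\sum c_i=0,\qquad\sum|c_i|\le n/20.$$

Split the $c_i$ into minimal groups with sum zero. For such a group $c_1,\dots,c_q$, the partial sums $p_0=0,p_1,\dots,p_{q-1}$ are distinct, and $p_q=0$. Put $x_i$ at position $p+p_{i-1}$. Moving each $x_i$ to $p+p_i$ is a cyclic permutation, and it adds $c_1x_1+\dots+c_qx_q$ to the sum. As long as only $O(n/\log^3n)$ positions are occupied, all but $o(n)$ choices of $p\in[n/4,3n/4]$ use free positions only. Placing the groups one after another proves the assertion.

Now choose $O(\log n)$ elements $y$ with heights in $[0,\Lambda]$ whose subset sums cover $[0,\Lambda]\times K$. By (a) and (b), we can realize them in turn on disjoint sets of terms and of positions in $P$. Let $U$ consist of the $O(\log^2n)$ terms used. However $B\setminus U$ is placed, permuting $U$ adds any prescribed element of $[0,\Lambda]\times K$ to the sum.

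Put $B\setminus U$ on the remaining positions in decreasing order, and pass to the increasing order by exchanging neighbours. The gaps between these positions are $o(n)$, so each step raises the height by at most $\Lambda$. Hence $\Sigma_P$ contains all levels between the initial and the final height. Removing one term of $B$ and reinserting it elsewhere in the order on $P$ changes the height by at most $n\ell$. So these two heights are within $|U|n\ell\le e$ of $\eta^-(P)$ and $\eta^+(P)$.
\end{proof}

It follows that $\varphi$ is injective on slabs of length $R_0-2e$. Otherwise $\varphi(\Sigma_P)=H$ for every $P$, and $\Sigma(M)$ would be a union of cosets of the nontrivial group $H$.

\subsection{Third step: lifting the remaining terms}

Let $x\in M\setminus B$. Put $x$ at position $i\le n/2$, and the rest of $M\setminus B$ at the end. As $i$ varies, $\eta^-(P)$ varies by at most $n\ell\le e$. By Lemma \ref{slab}, with $R_1=R_0-3e$, there is $z\in G$ such that
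\begin{equation}\label{translates}
z+ix+K+[0,R_1]g\subseteq\Sigma(M)\qquad(1\le i\le n/2).
\end{equation}
Each of these sets has $|K|(R_1+1)>V/2$ elements, by \eqref{lower}. So the first two intersect, and $x\in jg+K$ for some $|j|\le R_1$. As $x$ was arbitrary, $M$ lies in $H$, and $\Sigma(M)$ is a proper subset of $H$.

The union of the sets \eqref{translates} is a translate of the image of a slab of length $R_1+(\lfloor n/2\rfloor-1)|j|$. This image is not $H$, so $|j|=O(V/(n|K|))=o(R_0)$. Thus $B$ extends to a lift $A$ of $M$ all of whose heights are $o(R_0)$. Here an element that already occurs in $B$ keeps its preimage. Put $b=\hgt A$.

Pass from a decreasing arrangement of $A$ to an increasing one by exchanging neighbours. At each stage, keep $A\setminus B$ in place and apply Lemma \ref{slab}. We obtain slabs in $\Sigma(A)$ of length at least $R_0-2e$. The lower ends of consecutive slabs differ by $o(R_0)$, so their union is a slab. It starts at most $e$ above the least height in $\Sigma(A)$ and ends at most $e$ below the greatest. Its image is not $H$, so $|K|(R(b)-2e)\le V$. Hence
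\begin{equation}\label{upper}
|K|R(b)\le(1+o(1))E.
\end{equation}

\subsection{Fourth step: the lift is full}

We check the hypotheses of Lemma \ref{full}. Since $E(b)\ge E(\hgt B^\circ)$, \eqref{lower} and \eqref{upper} give $R(b)\le1.6E(b)$. By \eqref{ell} and \eqref{lower},
$$E(b)/n\ge w^2/(2|K|)\ge\log^4n.$$

It remains to find the flat pairs when $|K|>1$. Let $B'$ arise from $B^\circ$ by deleting $O(\log n)$ terms. If no level contained more than $|K|/2$ different elements of $B'$, then Lemma \ref{levels} and \eqref{upper} would give
$$(1-o(1))E\le E(B')\le\tfrac34|K|R(b)\le(\tfrac34+o(1))E,$$
which is impossible. So some level contains more than $|K|/2$ different elements of $B'$, and every element of $\{0\}\times K$ is a difference of two of them. We can therefore choose disjoint pairs, one after another, whose differences are $O(\log n)$ elements with subset sums covering $\{0\}\times K$.

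By Lemma \ref{full}, $A$ is full. This proves Proposition \ref{lift}, and with it Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\Sigma(M)\ne G$, and let $H$ now denote its stabilizer. The image $\overline M$ in $G/H$ is not constant, and $m/|H|>|\Sigma(\overline M)|$. Put $r=r(\overline M)$. If $r\ge3$, then $E(\overline M)\ge\max\{r(n-r),nr/2\}\ge2n$. So Theorem \ref{main} and Proposition \ref{two} leave three possibilities:
\begin{itemize}
\item $r=1$ and $m/|H|\ge n+1$;
\item $\overline M$ is exceptional and $m/|H|\ge n$;
\item $m/|H|\ge2n-2$.
\end{itemize}
If $m\le2n-3$, then the third is excluded and $H$ is trivial. This proves (i).

If the terms of $M$ are distinct, then $|H|\ge n-r$. For $r\le n/2$, each of the three possibilities gives $m\ge n(n-2)$. For $r>n/2$, we have $m>|H|E(\overline M)$ and $E(\overline M)\ge n^2/4$, so $m>n^2$ if $|H|\ge4$. If $|H|\le3$, then $\overline M$ has at least $n/3$ different elements, and $m>E(\overline M)\ge n^3/81>n^2$ by Lemma \ref{E} (i). This proves (ii).
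\end{proof}

\end{document}
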